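\documentclass[12pt]{amsart}
\usepackage[nobysame,abbrev,alphabetic]{amsrefs}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[The Lyndon basis by elimination and counting]{The Lyndon basis in cohomology by elimination and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Profinite cohomology, lower $p$-central filtration, Lyndon words, elimination, Magnus homomorphism}

\subjclass[2020]{Primary 20J06, Secondary 12G05, 20E18, 68R15}

\begin{abstract}
Let $S^{[n,p]}$ be the quotient of a free profinite group by the $n$th term of its lower $p$-central filtration.
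Efrat showed that the Lyndon words of length at most $n$ give a basis of $H^2(S^{[n,p]},\Z/p)$.
We give a short, self-contained proof.
One induction writes $S^{[n+1,p]}$, in finite rank, as a product of cyclic groups indexed by these words, and the resulting bound on its order forces the Lyndon classes to span.
The proof uses no Lie algebras, Hall bases or dimension subgroup theorems, and is the same for all primes.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is a prime number and $[g,h]=g\inv h\inv gh$.
The {\bf lower $p$-central filtration} of a profinite group $G$ consists of the closed subgroups
\[
G^{(1,p)}=G,\qquad G^{(n+1,p)}=(G^{(n,p)})^p[G,G^{(n,p)}],
\]
and $G^{[n,p]}$ stands for $G/G^{(n,p)}$.
We are concerned with the group $H^2(S^{[n,p]},\Z/p)$, where $S$ is the free profinite group on a totally ordered set $X$ and the action on $\Z/p$ is trivial.
For $n=2$ it has a classical basis of Bocksteins and cup products, which is much used in Galois theory \cite{NSW}*{Ch.\ III, \S9}.
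Efrat \cite{Efrat17} extended this basis to all $n\geq2$, as follows.

\smallskip

For $1\leq s\leq n$ let $\UU=\UU_{n,s}$ be the group of upper unitriangular matrices of size $s+1$ over $\Z/p^{n-s+1}$.
Its subgroup $\UU^{(n,p)}$ is central of order $p$ (Proposition \ref{matrices}), so the extension
\[
0\to\Z/p\to\UU\to\UU^{[n,p]}\to1
\]
has a class $\gamma_{n,s}\in H^2(\UU^{[n,p]},\Z/p)$.
A word $w=x_1\cdots x_s$ in the alphabet $X$ gives a representation $\rho^w_n\colon S\to\UU$, whose $(i,j)$-entry at $\sigma$ is the coefficient of $x_i\cdots x_{j-1}$ in the Magnus expansion of $\sigma$.
It induces $\bar\rho^w_n\colon S^{[n,p]}\to\UU^{[n,p]}$, and one puts
\[
\alpha_{w,n}=(\bar\rho^w_n)^*\gamma_{n,s}\in H^2(S^{[n,p]},\Z/p).
\]
Finally, a {\bf Lyndon word} is a nonempty word which alphabetically precedes each of its nonempty proper suffixes.

\begin{mainthm}[Efrat]
For every prime $p$, every totally ordered set $X$ and every $n\geq2$, the classes $\alpha_{w,n}$ of the Lyndon words $w$ of length at most $n$ are a $\Z/p$-basis of $H^2(S^{[n,p]},\Z/p)$.
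\end{mainthm}

The purpose of this note is to prove this theorem from first principles.

\smallskip

In finite rank, $H^2(S^{[n,p]},\Z/p)$ is dual to
\[
V_n=S^{(n,p)}/S^{(n+1,p)},
\]
and the main difficulty is to bound $V_n$ from above.
In \cite{Efrat17}*{\S\S4--5} this is done by exhibiting generators.
That argument quotes three results: the Lyndon words form a Hall set; the commutators of a Hall set generate the lower central factors; and $S^{(n,p)}$ is a product of powers of the lower central terms.
These are then combined in the graded Lie algebra $\bigoplus_nV_n$ with its $p$th power operator, which is not additive when $p=2$.
The proof also quotes the triangularity of the Lyndon Lie polynomials, and the theorems of Magnus--Gr\"un and of Koch \cite{Koch60} which describe the two filtrations by power series.
The usual descriptions of $V_n$ in group theory likewise go through free Lie algebras (\cite{BryantKovacs78}, \cite{HelleloidMartin07}*{\S3}).
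Later work gives an analog for the Zassenhaus filtration by means of restricted Lie algebras \cite{Efrat23}, and an axiomatic setting for both filtrations \cite{Efrat24}.
Recently Efrat and Ferber Tas \cite{EfratFerberTas26} sharpened the duality with $V_n$, taking the Main Theorem from \cite{Efrat17}.

\smallskip

We do not look for generators of $V_n$.
Instead we bound the order of the whole group $S^{[n+1,p]}$.
Let $X$ be finite and let $L_n$ be the set of Lyndon words of length at most $n$.
By eliminating one generator at a time, we write $S^{[n+1,p]}$ as a product of cyclic subgroups, one for each $w\in L_n$, of order at most $p^{n+1-|w|}$ (Proposition \ref{product}).
Hence
\[
\sum_{k=1}^n\dim V_k\leq\sum_{w\in L_n}(n+1-|w|)=\sum_{k=1}^n|L_k|.
\]
The same induction shows that the generator of the factor attached to $w$ has Magnus expansion $1+w+\cdots$.
This makes the Lyndon functionals on each $V_k$ independent, so $\dim V_k\geq|L_k|$.
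Thus equality holds for every $k$, and the theorem follows.
Since we never expand the $p$th power of a product in $S$, the prime $2$ needs no separate treatment.
None of the results listed in the previous paragraph is assumed, and Koch's theorem comes out as a corollary.

\smallskip

The individual tools are old.
The elimination step in a nilpotent group is P.\ Hall's \cite{Hall69}*{Lemma 5.1}, who uses it to construct basic commutators.
Its counterpart for words is known as Lazard elimination, and it is well known to produce the Lyndon words (\cite{Viennot78}, \cite{Reutenauer93}*{Ch.\ 4--5}).
The triangularity of Magnus coefficients goes back to Chen, Fox and Lyndon \cite{ChenFoxLyndon58}.
Its use for linear independence, and the passage from $H^2$ to $V_n$, follow \cite{Efrat17}.
What we add is to run the elimination inside the finite group $S^{[n+1,p]}$, and to replace the structure theory of $V_n$ by a comparison of orders.

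\smallskip

Apart from the definition of free profinite groups \cite{FriedJarden08}*{\S17.4}, we rely on the following textbook facts.
\begin{itemize}
\item
The lower central series of an abstract group, $\Gamma_1=G$, $\Gamma_{s+1}=[\Gamma_s,G]$, satisfies $[\Gamma_s,\Gamma_t]\leq\Gamma_{s+t}$ \cite{Hall69}*{Th.\ 3.4}.
\item
Open subgroups of finitely generated profinite groups are finitely generated \cite{FriedJarden08}*{\S17.6}, and $S$ is the inverse limit of the free profinite groups on the finite subsets of $X$ \cite{FriedJarden08}*{Lemma 17.4.9}.
\item
$H^2(\,\cdot\,,\Z/p)$ classifies central extensions by $\Z/p$ via their factor sets, and it turns inverse limits of profinite groups into direct limits \cite{NSW}*{Th.\ 1.2.4, Prop.\ 1.5.1}.
\end{itemize}
{\sl The set $X$ is assumed finite until the last paragraph of \S\ref{section on cohomology}.}

\section{Words}
\label{section on words}
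We write $X^*$ for the set of words in $X$, and $|w|$ for the length of $w$.
In the {\bf alphabetical order}, $u<v$ means that $u$ is a proper prefix of $v$, or that $u$ has the smaller letter at the first position where the two words differ.
In the second case $ut<vt'$ for all words $t,t'$.
In both cases $tu<tv$ for all $t$.

The first lemma is standard (cf.\ \cite{Reutenauer93}*{\S5.1}).

\begin{lem}
\label{concatenation}
If $u<v$ are Lyndon words, then $uv$ is a Lyndon word and $uv<v<vu$.
\end{lem}
\begin{proof}
Clearly $v<vu$.
If $u$ is not a prefix of $v$, then $uv<v$.
If $v=ut$, then $v<t$, and again $uv<ut=v$.

A nonempty proper suffix of $uv$ is either a suffix $t$ of $v$, or has the form $tv$ with $t$ a nonempty proper suffix of $u$.
In the first case $uv<v\leq t$.
In the second case $u<t$ and $u$ is too long to be a prefix of $t$, so $uv<tv$.
\end{proof}

A set $Y$ of nonempty words is a {\bf code} if distinct finite sequences of words of $Y$ have distinct concatenations.
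For $Y\subseteq L_n$, let $L_n(Y)$ be the set of words in $L_n$ which are concatenations of words of $Y$.
For instance, $X$ is a code and $L_n(X)=L_n$.

\begin{lem}
\label{elimination}
Let $Y\subseteq L_n$ be a nonempty code, and let $z$ be its alphabetically largest word.
\begin{enumerate}
\item[(a)]
The words $yz^k$, with $y\in Y\setminus\{z\}$ and $k\geq0$, are pairwise distinct Lyndon words, all smaller than $z$.
\item[(b)]
Those of length at most $n$ form a code $Y'$, and $L_n(Y')=L_n(Y)\setminus\{z\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
The words are distinct because $Y$ is a code.
The rest follows from Lemma \ref{concatenation} by induction on $k$.

\medskip

(b) \quad
A sequence in $Y$ which does not start with $z$ can be cut in exactly one way into blocks $(y,z,\ldots,z)$ with $y\neq z$.
Hence $Y'$ is a code, and $L_n(Y')$ consists of the words in $L_n(Y)$ whose factorization over $Y$ does not start with $z$.
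The only word excluded is $z$ itself.
Indeed, a word $w=zy_1\cdots y_r$ with $r\geq1$ and $y_i\in Y$ has the proper suffix $y_r\leq z<w$, so it is not Lyndon.
\end{proof}

\section{Power series}
\label{section on power series}
Let $\Z_p\langle\langle X\rangle\rangle$ be the ring of power series over $\Z_p$ in the non-commuting variables $x\in X$.
The {\bf Magnus homomorphism} is the continuous homomorphism
\[
\Lambda\colon S\to\Z_p\langle\langle X\rangle\rangle^\times,\qquad \Lambda(\sigma)=\sum_{w\in X^*}\eps_w(\sigma)w,
\]
determined by $\Lambda(x)=1+x$ for $x\in X$.
Its values have constant term $1$.

We write $u\prec v$ if $|u|<|v|$, or if $|u|=|v|$ and $u<v$.
In an expression $aw+\cdots$, the dots stand for a series involving only words $\succ w$.
If $u\preceq u'$ and $v\preceq v'$, then $uv\prec u'v'$ unless $u=u'$ and $v=v'$.
Therefore
\begin{equation}
\label{leading}
(u+\cdots)(v+\cdots)=uv+\cdots.
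\end{equation}

Call $g\in S$ {\bf adapted} to the nonempty word $w$ if
\[
g\in\Gamma_{|w|}(S)\quad\text{and}\quad\Lambda(g)=1+w+\cdots.
\]
Thus each $x\in X$ is adapted to the one-letter word $x$.

\begin{lem}
\label{adapted}
\begin{enumerate}
\item[(a)]
If $g,h$ are adapted to Lyndon words $u<v$, respectively, then $[g,h]$ is adapted to $uv$.
\item[(b)]
If $g$ is adapted to a word $w$ of length $s\leq k$, then $g^{p^{k-s}}\in S^{(k,p)}$ and $\Lambda(g^{p^{k-s}})=1+p^{k-s}w+\cdots$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
We have $[g,h]\in\Gamma_{|u|+|v|}(S)$.
Writing $\Lambda(g)=1+A$ and $\Lambda(h)=1+B$, we use the identity
\begin{equation}
\label{commutator}
[1+A,1+B]=1+(1+A)\inv(1+B)\inv(AB-BA).
\end{equation}
By Lemma \ref{concatenation}, $uv\prec vu$, so (\ref{leading}) gives $AB-BA=uv+\cdots$.
Multiplication by $(1+A)\inv(1+B)\inv$ adds only words longer than $uv$.

\medskip

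(b) \quad
The first assertion holds because $\Gamma_s(S)\leq S^{(s,p)}$.
The second is the binomial formula for $(1+A)^{p^{k-s}}$, as $A^2,A^3,\ldots$ involve only words longer than $w$.
\end{proof}

\section{Unitriangular matrices}
\label{section on matrices}
Fix $1\leq s\leq n$, and let $\UU=\UU_{n,s}$ be as in the Introduction.
Let $I$ be the identity matrix and $E_{ij}$ the matrix units.
The following fact is needed in order to define $\gamma_{n,s}$.
In \cite{Efrat17}*{Prop.\ 6.3} it is deduced from Koch's theorem; we check it directly.

\begin{prop}
\label{matrices}
One has $\UU^{(n,p)}=I+\Z p^{n-s}E_{1,s+1}$.
This is a central subgroup of $\UU$ of order $p$.
\end{prop}
\begin{proof}
Write $\UU=I+J$, where $J$ is the ring of strictly upper triangular matrices, and consider its ideals $J_k=\sum_{i=1}^kp^{k-i}J^i$.
Each $I+J_k$ is a subgroup of $\UU$, and $pJ_k+JJ_k+J_kJ\subseteq J_{k+1}$.
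For $A\in J$ and $B\in J_k$, the binomial formula and (\ref{commutator}) show that $(I+B)^p$ and $[I+A,I+B]$ lie in $I+J_{k+1}$.
By induction, $\UU^{(k,p)}\leq I+J_k$.
Now $p^{n-i}J=0$ for $i<s$, and $J^i=0$ for $i>s$.
So $J_n=p^{n-s}J^s=\Z p^{n-s}E_{1,s+1}$.

Conversely, $[I+E_{1,i},I+E_{i,i+1}]=I+E_{1,i+1}$ for $2\leq i\leq s$.
Hence $I+E_{1,s+1}\in\UU^{(s,p)}$, and its $p^{n-s}$th power $I+p^{n-s}E_{1,s+1}$ lies in $\UU^{(n,p)}$.
This matrix has order $p$, and it is central since $JE_{1,s+1}=E_{1,s+1}J=0$.
\end{proof}

We identify $\Z/p$ with $\UU^{(n,p)}$ by $a\mapsto I+ap^{n-s}E_{1,s+1}$.

For a word $w=x_1\cdots x_s$, the map $\rho^w_n\colon S\to\UU$ is given by
\[
\rho^w_n(\sigma)_{ij}=\eps_{x_i\cdots x_{j-1}}(\sigma)\bmod p^{n-s+1},\qquad 1\leq i<j\leq s+1.
\]
It is a continuous homomorphism, because $\eps_t(\sigma\sigma')=\sum_{t=uv}\eps_u(\sigma)\eps_v(\sigma')$ for every word $t$.
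It therefore maps $S^{(n,p)}$ into $\UU^{(n,p)}=\Z/p$, and $S^{(n+1,p)}$ into $\UU^{(n+1,p)}=1$.
So its restriction to $S^{(n,p)}$ defines a linear functional
\[
\theta_{w,n}\colon V_n\to\Z/p.
\]
Reading off the $(1,s+1)$-entry, we obtain
\begin{equation}
\label{theta}
\eps_w(\sigma)\equiv p^{n-s}\,\theta_{w,n}(\sigma)\pmod{p^{n-s+1}}\qquad\text{for }\sigma\in S^{(n,p)}.
\end{equation}

\section{The order of $S^{[n+1,p]}$}
\label{section on counting}
Let $n\geq1$ and $G=S^{[n+1,p]}$, and write $\bar g$ for the image in $G$ of $g\in S$.
The group $G$ is finite.
Indeed, if $S^{(k,p)}$ is open in $S$, then it is finitely generated, so its elementary abelian quotient $V_k$ is finite, and $S^{(k+1,p)}$ is open as well.

\begin{prop}
\label{product}
There are elements $\tau_w\in S$ adapted to the words $w\in L_n$, and an enumeration $w_1,\ldots,w_m$ of $L_n$ without repetitions, such that
\[
G=\langle\bar\tau_{w_1}\rangle\langle\bar\tau_{w_2}\rangle\cdots\langle\bar\tau_{w_m}\rangle
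\]
as a product of subsets.
\end{prop}
\begin{proof}
We prove the following statement, and then take $Y=X$ and $g_x=x$.

\smallskip

{\sl Let $Y\subseteq L_n$ be a code, and for each $y\in Y$ let $g_y$ be adapted to $y$.
Then $H=\langle\bar g_y\mid y\in Y\rangle$ is a product, in some order, of cyclic groups $\langle\bar\tau_w\rangle$, one for each $w\in L_n(Y)$, with $\tau_w$ adapted to $w$.}

\smallskip

We use induction on $|L_n(Y)|$.
If $Y$ is empty, then $H=1$ and the product is empty.
Otherwise let $z$ and $Y'$ be as in Lemma \ref{elimination}.
For $y\in Y\setminus\{z\}$ define recursively
\[
g_{yz^{k+1}}=[g_{yz^k},g_z],\qquad k\geq0.
\]
By Lemmas \ref{elimination}(a) and \ref{adapted}(a), $g_{yz^k}$ is adapted to $yz^k$.
Let $K\leq H$ be the subgroup generated by all the $\bar g_{yz^k}$, with $y\neq z$ and $k\geq0$.
Since
\[
g_z\inv\,g_{yz^k}\,g_z=g_{yz^k}\,g_{yz^{k+1}},
\]
the element $\bar g_z$ normalizes the finite group $K$.
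Together they generate $H$, so $H=\langle\bar g_z\rangle K$.

If $|yz^k|>n$, then $g_{yz^k}\in\Gamma_{n+1}(S)$, so $\bar g_{yz^k}=1$.
Thus $K=\langle\bar g_{y'}\mid y'\in Y'\rangle$.
By Lemma \ref{elimination}(b), the induction hypothesis writes $K$ as a product of the required kind, indexed by $L_n(Y)\setminus\{z\}$.
It remains to put $\tau_z=g_z$.
\end{proof}

\begin{thm}
\label{dual basis}
The functionals $\theta_{w,n}$, $w\in L_n$, are a basis of $\Hom(V_n,\Z/p)$.
\end{thm}
\begin{proof}
Take $\tau_w$ as in Proposition \ref{product}, and let $1\leq k\leq n$.
For $w,w'\in L_k$, Lemma \ref{adapted}(b) and (\ref{theta}) give
\begin{equation}
\label{triangular}
\theta_{w',k}\bigl(\tau_w^{p^{k-|w|}}\bigr)=
\begin{cases}
1,&\text{if }w'=w,\\
0,&\text{if }w'\prec w.
\end{cases}
\end{equation}
So the $\theta_{w,k}$, $w\in L_k$, are linearly independent, and $|L_k|\leq\dim V_k$.

By Lemma \ref{adapted}(b) again, $\bar\tau_w$ has order at most $p^{n+1-|w|}$.
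Proposition \ref{product} therefore yields
\[
\sum_{k=1}^n\dim V_k=\log_p|G|\leq\sum_{w\in L_n}(n+1-|w|)=\sum_{k=1}^n|L_k|,
\]
where the last equality holds because $w$ belongs to exactly $n+1-|w|$ of the sets $L_1,\ldots,L_n$.
Hence $\dim V_k=|L_k|$ for all $k\leq n$, and in particular for $k=n$.
\end{proof}

We record two consequences, which are not needed for the Main Theorem.
Part (b) is Koch's theorem, with the refinement that Lyndon words suffice.

\begin{cor}
\label{consequences}
\begin{enumerate}
\item[(a)]
For any elements $\tau_w$ adapted to the words $w\in L_n$, the cosets of $\tau_w^{p^{n-|w|}}$ are a basis of $V_n$.
\item[(b)]
An element $\sigma\in S$ lies in $S^{(n,p)}$ if and only if $\eps_w(\sigma)\in p^{n-|w|}\Z_p$ for all Lyndon words $w$ of length less than $n$.
The same then holds for all nonempty words of length less than $n$.
\end{enumerate}
\end{cor}
\begin{proof}
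(a) \quad
Formula (\ref{triangular}) holds for any adapted elements.
So the cosets are independent, and their number is $\dim V_n$.

\medskip

(b) \quad
The condition is necessary, for all words, by (\ref{theta}).
If it holds for Lyndon words and $\sigma\in S^{(k,p)}$ with $k<n$, then (\ref{theta}) gives $\theta_{w,k}(\sigma)=0$ for all $w\in L_k$.
So $\sigma\in S^{(k+1,p)}$, and we conclude by induction on $k$.
\end{proof}

By Lemma \ref{adapted}(a), part (a) applies to the commutators built from any recursive choice of factorizations $w=uv$ into Lyndon words $u<v$.
The standard factorizations give the basis of \cite{Efrat17}*{Th.\ 8.5(b)}.

\section{Cohomology}
\label{section on cohomology}
Let $n\geq2$, and write $\bar S=S^{[n,p]}$ and $G=S^{[n+1,p]}$.
Choose a set-theoretic section $\lambda\colon\bar S\to G$ of the central extension
\[
1\to V_n\to G\to\bar S\to1
\]
with $\lambda(1)=1$, and let $c(a,b)=\lambda(a)\lambda(b)\lambda(ab)\inv$ be its factor set.
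Consider the linear map
\[
\Phi\colon\Hom(V_n,\Z/p)\to H^2(\bar S,\Z/p),\qquad\theta\mapsto[\theta\circ c].
\]
Up to sign this is the transgression, and the next lemma is standard.

\begin{lem}
\label{transgression}
\begin{enumerate}
\item[(a)]
Let $0\to\Z/p\to E\to Q\to1$ be a central extension of finite groups, with class $\gamma$.
Let $\rho\colon S\to E$ be a continuous homomorphism with $\rho(S^{(n,p)})\leq\Z/p$, and let $\theta\colon V_n\to\Z/p$ and $\bar\rho\colon\bar S\to Q$ be the induced maps.
Then $\bar\rho^*\gamma=\Phi(\theta)$.
\item[(b)]
$\Phi$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad
As $\Z/p$ is central of exponent $p$, the map $\rho$ factors through $G$.
The class $\bar\rho^*\gamma$ belongs to the extension $E\times_Q\bar S\to\bar S$.
This extension has the section $a\mapsto(\rho(\lambda(a)),a)$, whose factor set is $\theta\circ c$.

\medskip

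(b) \quad
Every $\gamma\in H^2(\bar S,\Z/p)$ is the class of a central extension $E\to\bar S$.
Since $S$ is free, the projection $S\to\bar S$ lifts to some $\rho\colon S\to E$.
Then $\bar\rho$ is the identity, so $\gamma$ lies in the image of $\Phi$, by (a).

If $\Phi(\theta)=0$, then $\theta(c(a,b))=f(a)+f(b)-f(ab)$ for some $f\colon\bar S\to\Z/p$, and necessarily $f(1)=0$.
Then $v\lambda(a)\mapsto\theta(v)+f(a)$, where $v\in V_n$ and $a\in\bar S$, is a homomorphism $G\to\Z/p$ extending $\theta$.
It vanishes on $G^p[G,G]$, which contains $V_n$ because $n\geq2$.
Hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For finite $X$, Lemma \ref{transgression}(a) applied to $\rho^w_n$ gives $\alpha_{w,n}=\Phi(\theta_{w,n})$.
The assertion follows from Theorem \ref{dual basis} and Lemma \ref{transgression}(b).

Now let $X$ be arbitrary; the definitions of $\Lambda$ and $\rho^w_n$ are unchanged.
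We have $S=\varprojlim S_T$, where $S_T$ is free on the finite subset $T$ of $X$, and the projection $S\to S_T$ sends the letters outside $T$ to $1$.
This projection maps $S^{(n,p)}$ onto $S_T^{(n,p)}$.
Hence $S^{[n,p]}=\varprojlim S_T^{[n,p]}$, and
\[
H^2(S^{[n,p]},\Z/p)=\varinjlim H^2(S_T^{[n,p]},\Z/p).
\]
For $w\in T^*$, the representation $\rho^w_n$ of $S$, or of $S_{T'}$ with $T'\supseteq T$, is the pullback of the representation $\rho^w_n$ of $S_T$, as one sees on the generators.
So the inflation maps send $\alpha_{w,n}$ to $\alpha_{w,n}$.
The bases found for the finite sets $T$ are thus compatible, and their union is a basis of the direct limit.
\end{proof}

\section{Example: two letters and $n=3$}
Let $X=\{x,y\}$ with $x<y$.
The induction of Proposition \ref{product} passes through the codes
\[
\{x,y\},\quad\{x,xy,xyy\},\quad\{x,xy\},\quad\{x,xxy\},\quad\{x\},
\]
and at each stage it eliminates the word listed last.
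Omitting the bars, we obtain
\[
S^{[4,p]}=\langle y\rangle\,\langle[[x,y],y]\rangle\,\langle[x,y]\rangle\,\langle[x,[x,y]]\rangle\,\langle x\rangle.
\]
The factors have orders at most $p^3,p,p^2,p,p^3$, so $|S^{[4,p]}|\leq p^{10}$.
On the other hand, (\ref{triangular}) shows that $V_1,V_2,V_3$ have dimensions at least $2,3,5$.
As $2+3+5=10$, all these bounds are attained.
Therefore, for every prime $p$, the group $H^2(S^{[3,p]},\Z/p)$ has the basis
\[
\alpha_{x,3},\quad\alpha_{y,3},\quad\alpha_{xy,3},\quad\alpha_{xxy,3},\quad\alpha_{xyy,3}.
\]

\begin{bibdiv}
\begin{biblist}

\bib{BryantKovacs78}{article}{
  author={Bryant, R. M.},
  author={Kov\'acs, L. G.},
  title={Lie representations and groups of prime power order},
  journal={J. London Math. Soc. (2)},
  volume={17},
  date={1978},
  pages={415--421},
}

\bib{ChenFoxLyndon58}{article}{
  author={Chen, K. T.},
  author={Fox, R. H.},
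  author={Lyndon, R. C.},
  title={Free differential calculus, IV. The quotient groups of the lower central series},
  journal={Ann. of Math. (2)},
  volume={68},
  date={1958},
  pages={81--95},
}

\bib{Efrat17}{article}{
  author={Efrat, Ido},
  title={The cohomology of canonical quotients of free groups and Lyndon words},
  journal={Doc. Math.},
  volume={22},
  date={2017},
  pages={973--997},
}

\bib{Efrat23}{article}{
  author={Efrat, Ido},
  title={The $p$-Zassenhaus filtration of a free profinite group and shuffle relations},
  journal={J. Inst. Math. Jussieu},
  volume={22},
  date={2023},
  pages={961--983},
}

\bib{Efrat24}{article}{
  author={Efrat, Ido},
  title={Cohomology and the combinatorics of words for Magnus formations},
  journal={New York J. Math.},
  volume={30},
  date={2024},
  pages={1177--1195},
}

\bib{EfratFerberTas26}{article}{
  author={Efrat, Ido},
  author={Ferber Tas, Levav},
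  title={Higher Labute--Serre duality and Lyndon words},
  date={2026},
  note={arXiv:2609.21695},
}

\bib{FriedJarden08}{book}{
  author={Fried, Michael D.},
  author={Jarden, Moshe},
  title={Field Arithmetic},
  edition={3},
  publisher={Springer},
  place={Berlin},
  date={2008},
}

\bib{Hall69}{book}{
  author={Hall, Philip},
  title={The Edmonton Notes on Nilpotent Groups},
  series={Queen Mary College Mathematics Notes},
  publisher={Queen Mary College},
  place={London},
  date={1969},
  note={Typeset by M. Pengitore, arXiv:2507.09745},
}

\bib{HelleloidMartin07}{article}{
  author={Helleloid, Geir T.},
  author={Martin, Ursula},
  title={The automorphism group of a finite $p$-group is almost always a $p$-group},
  journal={J. Algebra},
  volume={312},
  date={2007},
  pages={294--329},
}

\bib{Koch60}{article}{
  author={Koch, Helmut},
  title={\"Uber die Faktorgruppen einer absteigenden Zentralreihe},
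  journal={Math. Nachr.},
  volume={22},
  date={1960},
  pages={159--161},
}

\bib{NSW}{book}{
  author={Neukirch, J{\"u}rgen},
  author={Schmidt, Alexander},
  author={Wingberg, Kay},
  title={Cohomology of Number Fields},
  edition={2},
  publisher={Springer},
  place={Berlin},
  date={2008},
}

\bib{Reutenauer93}{book}{
  author={Reutenauer, Christophe},
  title={Free Lie Algebras},
  series={London Mathematical Society Monographs, New Series},
  volume={7},
  publisher={Oxford University Press},
  place={New York},
  date={1993},
}

\bib{Viennot78}{book}{
  author={Viennot, G.},
  title={Alg\`ebres de Lie libres et mono\"{\i}des libres},
  series={Lecture Notes in Mathematics},
  volume={691},
  publisher={Springer},
  place={Berlin},
  date={1978},
}

\end{biblist}
\end{bibdiv}

\end{document}
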